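\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Divergence of quasipattern expansions and gaps in their bifurcation for Swift--Hohenberg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasipatterns of the Swift--Hohenberg equation, with rotational symmetry of order $2q\geq 8$, are computed from a formal power series in the amplitude. We prove that this series diverges for every $q\geq4$, we find its exact rate of divergence, and we show that it is Borel summable in no direction. For more general sets of critical wave vectors, the series converges if and only if the pattern is periodic. When the sign of the cubic term is reversed, the small divisors destroy real solutions. No smooth curve of analytic quasipatterns bifurcates, and for twelvefold symmetry there are intervals of the parameter, accumulating at onset, with no analytic quasipattern near the formal one.
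\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the bifurcation of \textbf{quasipatterns} from the zero solution of the steady Swift--Hohenberg equation on the plane,
\begin{equation}\label{SH}
\lambda U-(1+\Delta)^2U-U^3=0 .
\end{equation}
A quasipattern is a quasiperiodic solution which is invariant under the rotation of angle $\pi/q$ for some $q\geq4$. No lattice has such a symmetry. Patterns of this kind were first seen on the surface of vertically shaken fluids \cite{CAL,EF}. They are usually described by an expansion in powers of the amplitude.

For stripes, squares and hexagons the expansion converges, and its sum is an analytic curve of solutions. For quasipatterns, the wave vectors created by the nonlinearity accumulate on the critical circle, and the coefficients contain \emph{small divisors}. Rucklidge and Rucklidge \cite{RR} raised the question of convergence and gave numerical evidence against it. Iooss and Rucklidge \cite{IR} proved a Gevrey upper bound for the coefficients. They left as an open problem whether the Borel transform can be continued, so that a Laplace integral gives an exact solution. The series is often called divergent, but we know of no earlier proof that it is. Small divisors alone do not decide the matter, since the series of Siegel \cite{Si} and of KAM theory \cite{El} converge.

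Existence of quasipatterns for all small $\lambda>0$ was stated by Braaksma, Iooss and Stolovitch in \cite{BIS1}, which is our starting point. These authors later found a gap in their argument. They replaced it in \cite{BIS2} by a Nash--Moser scheme, which requires the removal of resonant parameters. That method has been applied to convection \cite{BI} and to superposed hexagons \cite{IR2}; time dependent quasipatterns are studied in \cite{MRRZ}. These works do not tell whether anything really happens at the removed parameters.

Here \textbf{we prove that the series diverges, at a rate which we determine, and that it is not Borel summable}. We also consider the subcritical equation
\begin{equation}\label{SH+}
\lambda U-(1+\Delta)^2U+U^3-\beta U^5=0 ,
\end{equation}
which for $\beta=0$ is obtained from \eqref{SH} by changing $U$ into $iU$. For this equation \textbf{we prove that the resonances break the branch of solutions and can open true gaps in the parameter}.

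\subsection{Main results and sketch of the proofs}

We identify $\mathbb R^2$ with $\mathbb C$. A \emph{star} is a finite nonempty set $S=-S$ of unit vectors such that the additive group $\Gamma$ generated by $S$ contains no other unit vector. The main example is the set $S_q$ of $2q$-th roots of unity. For $k\in\Gamma$, let $N_k$ be the least number of elements of $S$ with sum $k$. For $U=\sum_{k\in\Gamma}U^{(k)}e^{ik\cdot x}$, the norms
\[
\|U\|_s^2=\sum_k(1+N_k^2)^s|U^{(k)}|^2,\qquad
\|U\|_{\cA_\sigma}=\sum_k e^{\sigma N_k}|U^{(k)}|
\]
define the spaces $\cH_s$ of \cite{IR,BIS1} and, for $\sigma>0$, spaces $\cA_\sigma$ of analytic quasiperiodic functions. Equation \eqref{SH} has a unique formal solution, even in $x$, of the form
\begin{equation}\label{series}
U=\sum_{n\geq0}\ep^{2n+1}u_n,\quad u_0=\sum_{e\in S}e^{ie\cdot x},\quad
\lambda=\lambda_2\ep^2,\quad \lambda_2=3(|S|-1).
\end{equation}
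When $S=S_q$ we call a function \emph{invariant} if the rotation of angle $\pi/q$ preserves it. We put $l=\frac12\varphi(2q)-1$, where $\varphi$ is Euler's function. Thus $l=1$ for $2q=8,10,12$, and $l\geq1$ for all $q\geq4$.

\begin{theorem}\label{T1}
Let $S=S_q$, $q\geq4$, and $s\geq0$. Let $c_n$ be any one of the three sequences $\|u_n\|_s$, $|u_n^{(1)}|$, $|u_n(0)|$. Then
\[
0<\limsup_{n\to\infty}\ c_n^{1/n}\Big(\frac{\log n}{n}\Big)^{4l}<\infty .
\]
At almost every point $x$, the series \eqref{series} diverges for all $\ep\neq0$.
\end{theorem}

The bound of \cite{IR} is $\|u_n\|_s\leq C^n(n!)^{4l}$. So the Gevrey order $4l$ is optimal, although that bound is never attained.

\begin{theorem}\label{T2}
For any star, the series \eqref{series} has a positive radius of convergence in $\cH_0$ if and only if $\Gamma$ is discrete.
\end{theorem}

There is no Diophantine or Liouville condition here. For instance, the series of two superposed hexagonal patterns diverges for all twist angles outside a countable set.

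\begin{theorem}\label{T3}
Let $S=S_q$, $q\geq4$, and $s>q/2$. The Borel transform
\[
\widehat U(\zeta)=\sum_{n\geq0}u_n\frac{\zeta^{2l(2n+1)}}{(2l(2n+1))!}
\]
is an entire function with values in $\cH_s$. There is no open sector in which $\|\widehat U(\zeta)\|_s\leq Ce^{C|\zeta|}$. Hence \eqref{series} is Borel summable in no direction.
\end{theorem}

\begin{theorem}\label{T4}
Let $S=S_q$, $q\geq4$. There is a set $E\subset\mathbb R\setminus\{0\}$ of Hausdorff dimension zero with the following property. If $\beta\notin E$ and $\sigma>0$, then \eqref{SH+} has no $C^\infty$ curve $[0,\ep_0)\ni\ep\mapsto(U,\lambda)\in\cA_\sigma\times\mathbb R$ of real invariant solutions with $U(0)=0$ and $U'(0)=u_0$.
\end{theorem}

For $q\leq3$ such a curve always exists. The last theorem assumes no regularity in the parameter.

\begin{theorem}\label{T5}
Let $S=S_6$ and $\beta=0$. There are nonempty open intervals $J_n$, whose points are asymptotic to $(2-\sqrt3)^{2n}/\sqrt6$, such that for every $\sigma>0$ and all $n\geq n(\sigma)$ the following holds. If $\ep\in J_n$ and $\lambda=-33\ep^2$, then \eqref{SH+} has no real invariant solution with
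\[
\|U-\ep u_0\|_{\cA_\sigma}\leq\ep^2 .
\]
\end{theorem}

Every truncation of the formal solution lies in this ball when $\ep$ is small. So approximate solutions of all orders exist at parameters where there is no true one.

The proofs rest on a sign. The function $a=3u_0^2-\lambda_2$, which governs the linearized operator in \cite{BIS1}, has mean value $3$, and all its Fourier coefficients are nonnegative. If the critical amplitudes and this mean value are treated as independent variables, the recursion has only nonnegative terms in $t=-\ep^2$. One can reach a wave vector close to the unit circle in about $n/\log n$ steps, and then stay there, collecting the same small divisor at each remaining step. Negative terms come only from the corrections to the amplitudes. We show that they are negligible at the orders where the coefficients set a record.

These large coefficients reflect resonances located at $t>0$, the side which is real for \eqref{SH+}. A smooth branch through the resonances would make them removable and would lower the Gevrey order. This gives Theorems \ref{T3} and \ref{T4}. For $q=6$ we isolate a single resonance. Three rotated copies of the resonant mode interact, and at the resonance the equation for its amplitude $\alpha$ is essentially $\Phi_0+\Phi_2\alpha^2=0$. We prove that $\Phi_0$ and $\Phi_2$ are both positive.

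\begin{remark}
Theorems \ref{T4} and \ref{T5} concern equation \eqref{SH+} and analytic spaces. We do not decide whether \eqref{SH} has a quasipattern in $\cH_s$ for every small $\lambda>0$.
\end{remark}

\begin{remark}
Several tools come from earlier work. The near critical vectors of Lemma \ref{close} were found in \cite{RR} for $q=4,5,6$. The sign of the first correction was noticed in \cite{IR,BIS1}. Repeated small divisors are a familiar feature of tree expansions \cite{El,GG}, and Lemma \ref{trees} is a counting lemma of Siegel's type \cite{Si}. The passage from one equation to almost all equations of a family is the argument of Ilyashenko and P\'erez-Marco \cite{PM}. Lemma \ref{division} is in the spirit of the factorization of selfadjoint pencils \cite{Ma}.
\end{remark}

\section{Analysis of the formal series}

\subsection{Setting}

We write $\|U\|=\sum_k|U^{(k)}|$ for the norm of the Banach algebra $\cA=\cA_0$. It contains $\cH_s$ when $S=S_q$ and $s>q/2$. We put $\langle U,V\rangle=(UV)^{(0)}$, and we write $U\succeq0$ if all Fourier coefficients of $U$ are nonnegative. Let
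\[
L=(1+\Delta)^2,\qquad \delta(k)=|k|^2-1 .
\]
The operator $L$ multiplies $U^{(k)}$ by $\delta(k)^2$. Let $G$ be the multiplier equal to $\delta(k)^{-2}$ outside $S$ and to $0$ on $S$. The letters $c,C$ denote positive constants, independent of the large parameters $n,N,M$.

Four unit vectors with zero sum form two opposite pairs. Hence the nonzero Fourier coefficients of $a=3u_0^2-\lambda_2$ are
\begin{equation}\label{acoef}
a^{(0)}=3,\qquad a^{(2e)}=3,\qquad a^{(e+e')}=6\qquad(e,e'\in S,\ e'\neq\pm e).
\end{equation}

\begin{lemma}\label{path}
Let $k\notin S$, with $|k|\leq2$, be a sum of an odd number, at most $N$, of elements of $S$. There is a path $k^0,\dots,k^m=k$ with $1\leq m\leq N/2$ and $k^0\in S$ such that, for $j\geq1$,
\[
k^j\notin S,\qquad |k^j|\leq6,\qquad N_{k^j}\leq N,\qquad a^{(k^j-k^{j-1})}\geq3 .
\]
\end{lemma}

\begin{proof}
By Steinitz's lemma \cite{GS}, plane vectors of length at most $r$ with zero sum can be ordered so that all partial sums have length at most $2r$. Apply this, with $r=2$, to the given vectors minus their mean. Then take the partial sums of odd order of the given vectors, starting from the last one that lies in $S$.
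\end{proof}

\begin{lemma}\label{close}
Suppose that $\Gamma$ is not discrete. Put $\kappa=4l$ if $S=S_q$, and $\kappa=4/3$ otherwise. For every large $N$ there is a sum $k$ of an odd number, at most $N$, of elements of $S$ such that $0<\delta(k)^2\leq CN^{-\kappa}$.
\end{lemma}

\begin{proof}
Let $S=S_q$, $\xi=e^{i\pi/q}$ and $\omega=\xi+\bar\xi$. The number $\omega$ has degree $l+1$. Dirichlet's principle gives $y=\sum_{j=0}^l m_j\omega^j$, with integers $|m_j|\leq cN$, such that $0<|y|\leq CN^{-l}$. Take $k=1+2(\xi-\bar\xi)y$, for which $\delta(k)=16\sin^2(\pi/q)\,y^2$.

In general, $S$ contains three rationally independent vectors $e_1,e_2,e_3$. Reduce the points $je_3$, $0\leq j\leq cN$, modulo $\mathbb Ze_1+\mathbb Ze_2$ to a fixed parallelogram. Cover it by $Ch^{-3/2}$ rectangles with side $h$ along $e_1$ and side $\sqrt h$ across. For $h=C'N^{-2/3}$, two points lie in the same rectangle. Their difference $z\neq0$ satisfies $|z\cdot e_1|\leq h$ and $|z|^2\leq2h$. Then $k=e_1+2z$ has $|\delta(k)|\leq12h$. For large $N$ it is not in $S$, so $\delta(k)\neq0$.
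\end{proof}

For the rest of this subsection $S=S_q$, so that $\Gamma=\mathbb Z[\xi]$. The set $S_q$ is a star by Kronecker's theorem; see also \cite{IR}. A nonzero algebraic integer of $\mathbb Q(\omega)$ whose conjugates are bounded by $Y$ has modulus at least $Y^{-l}$. We apply this to $|k|^2$, to $\delta(k)$ and to $2k\cdot e$. For $k\in\Gamma\setminus\{0\}$ and $e\in S$ it gives
\begin{equation}\label{dioph}
\begin{gathered}
|k|\geq N_k^{-l},\qquad |\delta(k)|\geq N_k^{-2l}\ \text{ if }k\notin S,\\
|2k\cdot e|\geq(2N_k)^{-l}\ \text{ if }k\cdot e\neq0 .
\end{gathered}
\end{equation}

Let $\delta_0,c_0>0$ be small constants. A vector $k\in\Gamma\setminus S$ is \emph{singular} if $|\delta(k)|<\delta_0$, and \emph{regular} otherwise. It is \emph{$M$-resonant} if $N_k\leq M$ and $|\delta(k)|<c_0M^{-l}$. We take $\delta_0$ so small that singular vectors have $N_k>3$. Two distinct vectors $k,k'$ are \emph{neighbours} if $a^{(k-k')}\neq0$. The connected components of the set of singular vectors for this relation are called \emph{clusters}.

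\begin{lemma}\label{blocks}
Let $\delta_0,c_0$ be small and $M$ large.

(i) A cluster is a single point or a subset of $S+z$, with $|z|\leq C\sqrt{\delta_0}$.

(ii) There are at most $CM^l$ vectors which are $M$-resonant. On them, the matrix of multiplication by $a$ is block diagonal, with blocks $(3)$ and $\left(\begin{smallmatrix}3&3\\3&3\end{smallmatrix}\right)$. A block of size two corresponds to a pair $\pm e+z$ with $e\in S$ and $z\perp e$. Both members of the pair have $\delta=|z|^2$.
\end{lemma}

\begin{proof}
Let $k-k'=e+e'\neq0$ and $|\delta(k)|,|\delta(k')|<h$. With $y=(k+k')/2$ we have
\[
\delta(k)-\delta(k')=2y\cdot(e+e'),\qquad
\delta(k)+\delta(k')=2|y|^2-\tfrac12|e-e'|^2 .
\]
After exchanging $e$ and $e'$ if necessary, it follows that $k=e+z$ and $k'=-e'+z$, where $|z|\leq Ch$ if $e\neq e'$, and $|z|\leq\sqrt h$ if $e=e'$. Thus $k$ and $k'$ have the same offset $z$ from the nearest point of $S$. This proves (i).

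Now let both vectors be $M$-resonant. By \eqref{dioph}, $|z|\geq(M+1)^{-l}$, which forces $e=e'$ if $c_0$ is small. Then $4z\cdot e=\delta(k)-\delta(k')$, and this vanishes by \eqref{dioph}. Finally, the $M$-resonant vectors are $(2M)^{-l}$-separated and lie in an annulus of width $O(M^{-l})$, which bounds their number.
\end{proof}

A \emph{tree} will be an ordered rooted tree in which each of the $n\geq1$ nodes has three children, and whose $2n+1$ leaves carry labels in $S$. The \emph{momentum} of a node is the sum of the labels of the leaves descending from it. We require that no node has its momentum in $S$. A node is called regular or singular according to its momentum. For $k\notin S$, let $b(k)\leq\infty$ be the least number of regular nodes in a tree whose root has momentum $k$. We put $b=0$ on $S$. If $k=k^1+k^2+k^3\notin S$, then
\begin{equation}\label{subadd}
b(k)\leq b(k^1)+b(k^2)+b(k^3)+
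\begin{cases}1&\text{if $k$ is regular,}\\0&\text{if $k$ is singular.}\end{cases}
\end{equation}
In particular $b$ is constant on each cluster.

\begin{lemma}\label{trees}
If $\delta_0$ is small enough, then $N_k\leq3b(k)$ for all $k\notin S$.
\end{lemma}

The proof is given in Appendix \ref{appA}. From now on $\delta_0$ and $c_0$ are fixed.

\subsection{Formal computation}\label{formal}

Put $U=\ep v$ and $\lambda=-\lambda_2t$, with $t=-\ep^2$ and $\beta=0$ for \eqref{SH}, and with $t=\ep^2$ for \eqref{SH+}. Both equations become
\begin{equation}\label{veq}
Lv=t f(t,v),\qquad f(t,v)=v^3-\lambda_2v-\beta tv^5 .
\end{equation}
We write an even function as $v=\phi+w$, where $\phi=\sum_{e\in S}A_ee^{ie\cdot x}$, $A_e=A_{-e}$, and $w$ has no Fourier coefficient on $S$. The property of four unit vectors gives
\[
(\phi^3)^{(e)}=3A_e\Big(\sum_{e'\in S}A_{e'}^2-A_e^2\Big).
\]
The equations $f(t,v)^{(e)}=0$, $e\in S$, hold at $t=0$, $v=u_0$. Their differential in the amplitudes at this point is $(\alpha_e)\mapsto6(\sum_{e'}\alpha_{e'}-\alpha_e)$, which is invertible. They therefore define an analytic function $\phi(t,w)$ of small complex $t$ and $w\in\cA$. With $\cN(t,w)=f(t,\phi(t,w)+w)$, equation \eqref{veq} reduces to
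\begin{equation}\label{weq}
Lw=t\,\cN(t,w).
\end{equation}
This determines a unique formal series $w=\sum_{n\geq1}t^nw_n$, and hence $v=\sum_{n\geq0}t^nv_n$. The coefficient $v_n$ is real, has spectrum in $\{N_k\leq2n+1\}$, and is a polynomial in $\beta$ of degree at most $n$. It is invariant if $S=S_q$. For $\beta=0$ we have $u_n=(-1)^nv_n$.

\subsection{Formulation in terms of a positive series}

Until the end of Section 2 we take $\beta=0$ and, except in the proof of Theorem \ref{T2}, we assume that $\Gamma$ is not discrete. Put $A_0=\sum_eA_e^2-\lambda_2/3$, and let $\widetilde{\phi^2}$ be $\phi^2$ minus its mean value. Outside $S$, equation \eqref{veq} reads
\begin{equation}\label{Peq}
w=tG\big[\phi^3+3(A_0+\widetilde{\phi^2})w+3\phi w^2+w^3\big].
\end{equation}
We now regard $\bA=(A_0,(A_e))$ as \emph{independent variables}. Let $P(t,\bA)=\sum_{n\geq1}t^nP_n(\bA)$ be the formal solution of \eqref{Peq}. Fix $e_1\in S$ and define
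\[
H(t,\bA)=\big[(\phi+P)^3-\phi^3\big]^{(e_1)}=\sum_{n\geq1}t^nH_n(\bA).
\]
The polynomials $P_n$ and $H_n$ have degree at most $5n$, and \textbf{all their coefficients are nonnegative}. The formal solution of \eqref{veq} corresponds to a series $\bA(t)$ with $\bA(0)=\one=(1,\dots,1)$, for which
\begin{equation}\label{true}
w=P(t,\bA(t)),\qquad H(t,\bA(t))=\lambda_2A_{e_1}-(\phi^3)^{(e_1)} .
\end{equation}

Let $\kappa$ be as in Lemma \ref{close} and fix $1<\kappa'<\kappa$. Put
\[
\gamma_n=\Big(\frac{n}{\log(n+n_0)}\Big)^{\kappa},
\]
with $n_0$ so large that $\gamma_n/n^{\kappa'}$ increases. Then $e^{-\kappa n}\gamma_n^n\leq\gamma_1\cdots\gamma_n\leq\gamma_n^n$. A \emph{weight} is a sequence
\[
\mu_n=R_n\rho^n\gamma_1\cdots\gamma_n\qquad(n\geq1),
\]
where $\rho>0$, and $R_n>0$ is nondecreasing and $O((3/2)^n)$. The next lemma says that, at the scale of a weight, one may replace $\bA(t)$ by $\one$. We denote by $[t^n]$ the coefficient of $t^n$.

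\begin{lemma}\label{subst}
Let $(\mu_n)$ be a weight.

(i) We have $\sum_{j=1}^{n-1}\mu_j\mu_{n-j}\leq C\mu_{n-1}$ and $\mu_{n-1}\leq Cn^{-\kappa'}\mu_n$. In particular the series with coefficients $O(\mu_n)$ form an algebra.

(ii) Let $F_j(\bA)$, $j\geq1$, be polynomials of degree at most $5j$, with coefficients $\succeq0$ in $\cA$. Let $\bA(t)$ be a series with $\bA(0)=\one$ and coefficients $O(\mu_n)$. Then, as $n\to\infty$,
\[
\Big\|[t^n]\sum_{j\geq1}t^jF_j(\bA(t))-F_n(\one)\Big\|
\leq o(1)\,\mu_n\max_{j<n}\frac{\|F_j(\one)\|}{\mu_j}.
\]
\end{lemma}

This is proved in Appendix \ref{appB}.

\subsection{Size of the positive series}

\begin{lemma}\label{size}
For large $n$ we have $H_n(\one)\geq(c\gamma_n)^n$. If $S=S_q$, then also $\|P_n(\one)\|+H_n(\one)\leq(C\gamma_n)^n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
All polynomials are evaluated at $\one$. We have $P_1=Gu_0^3$ and $P_{j+1}\succeq G(aP_j)$. Let $N=\lfloor n/\log n\rfloor$ and take $k$ from Lemma \ref{close}. Along the path of Lemma \ref{path} the multiplier $G$ is bounded below, so $P_m^{(k)}\geq c^m$ for some $m\leq N/2$. Since $a^{(0)}=3$, it follows that
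\[
P_j^{(\pm k)}\geq c^m\delta(k)^{-2(j-m)}\qquad(j\geq m).
\]
The term $3u_0P^2$ of $H$ now gives
\[
H_n\geq P_m^{(-k)}P_{n-m}^{(k)}\geq c^N(cN^{\kappa})^{n-N}.
\]
As $N^N\leq e^n$, this is the lower bound.

Let $S=S_q$. Since $0\preceq a\preceq3u_0^2$, the series $P$ is dominated by the solution of $\bar P=tG(u_0+\bar P)^3$. The norm of $\bar P_n$ is a sum over at most $C^n$ trees with $n$ nodes. Each tree contributes the product of $\delta(k)^{-2}$ over the momenta of its nodes. If it has $b$ regular nodes, then all these momenta satisfy $N_k\leq3b$, by Lemma \ref{trees}. By \eqref{dioph}, the tree contributes at most
\[
\delta_0^{-2b}(3b)^{4l(n-b)} .
\]
It remains to see that $b^{n-b}\leq(n/\log n)^n$ for $n\geq2$. Write $b=yn/\log n$. The inequality is clear for $y\leq1$. For $y\geq1$ we have $b\geq\sqrt n$, and so $b^{n-b}\leq(n/\log n)^n(ye^{-y/2})^n$, where $ye^{-y/2}<1$. This bounds $\|P_n\|$. The bound for $H_n$ follows, because
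\begin{equation}\label{supermult}
\gamma_i^i\gamma_j^j\leq\gamma_{i+j}^{i+j}.\qedhere
\end{equation}
\end{proof}

\subsection{Divergence of the series}

\begin{proposition}\label{lower}
We have $\limsup_n\gamma_n^{-1}\max_{e\in S}|v_n^{(e)}|^{1/n}>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{size}, we can choose $\rho$ so small that $H_n(\one)/\mu_n\to\infty$ for the weight $\mu_n=\rho^n\gamma_1\cdots\gamma_n$. Suppose that the proposition fails. Then the amplitudes $A_e(t)$ have coefficients $O(\mu_n)$. So do $A_0(t)$ and $H(t,\bA(t))$, which are polynomials in the amplitudes by \eqref{true}.

There are infinitely many $n$ at which $H_n(\one)/\mu_n$ exceeds all its earlier values. At these orders Lemma \ref{subst} gives
\[
[t^n]H(t,\bA(t))=(1+o(1))H_n(\one),
\]
and this is not $O(\mu_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\Gamma$ is discrete, then $G$ is bounded, and the analytic implicit function theorem applies to $w=tG\cN(t,w)$ in $\cA$. Otherwise Proposition \ref{lower} applies.
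\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Upper bound.} All amplitudes equal $1+z(t)$, and $A_0=1+2q(2z+z^2)$. The second equation of \eqref{true} becomes
\[
z=-\tfrac32z^2-\tfrac12z^3-\frac{1}{2\lambda_2}H(t,\bA(t)).
\]
Let $\bar z(t)$ be the analytic solution, vanishing at $0$, of
\[
\bar z=2\bar z^2+\bar z^3+\sum_{j\geq1}(Ct)^j(1+2q\bar z)^{10j}.
\]
By Lemma \ref{size}, \eqref{supermult} and induction, $|z_n|$ and $\|w_n\|$ are at most $\gamma_n^n\bar z_n$. Thus
\begin{equation}\label{upper}
\|v_n\|\leq(C\gamma_n)^n\qquad(n\geq1).
\end{equation}
Since $\|v_n\|_s\leq(2n+2)^s\|v_n\|$, the three upper limits are finite. The first two are positive by Proposition \ref{lower}.

\emph{The value at the origin.} Put $c_n'=\max(\|v_n\|,\|P_n(\one)\|)$. The number $\rho_*=\limsup(c_n'/\gamma_1\cdots\gamma_n)^{1/n}$ is positive and finite. Take
\[
\rho=\tfrac34\rho_*,\qquad R_n=\max_{1\leq j\leq n}\frac{c_j'}{\rho^j\gamma_1\cdots\gamma_j}.
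\]
This defines a weight with $c_n'\leq\mu_n$, and equality holds for infinitely many $n$. By \eqref{veq} and Lemma \ref{subst}(i), we have $w_n^{(k)}=O(\mu_{n-1})$ for $N_k\leq3$, and
\[
2\lambda_2z_n+3(u_0^2w_n)^{(1)}=O(\mu_{n-1}).
\]
Hence $z_n=o(\mu_n)$, and Lemma \ref{subst}(ii) gives $\|v_n-P_n(\one)\|=o(\mu_n)$. The value of $P_n(\one)$ at $x=0$ equals its norm. Therefore $v_n(0)\sim\mu_n$ along the orders where $c_n'=\mu_n$, and the third upper limit is positive.

\emph{Almost every point.} Suppose that the radius of convergence is positive on a set of positive area. Then there are a unit vector $x_0$ and a compact set $K\subset(0,\infty)$ of positive length such that $|v_n(rx_0)|\leq C^n$ for $r\in K$. By \eqref{upper}, the entire function $r\mapsto v_n(rx_0)$ is bounded by $(C\gamma_n)^n$ on a disc centred at $0$ and containing $K$. The two constants theorem \cite{Ra} gives $|v_n(0)|\leq C^n\gamma_n^{(1-h)n}$, where $h>0$ is the harmonic measure of $K$ at $0$. This contradicts the previous step.
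\end{proof}

We next use the Bernstein--Walsh inequality \cite{Ra}: if $K\subset\mathbb C$ is compact and has positive capacity, then $|p(0)|\leq C_K^{\deg p}\max_K|p|$ for every polynomial $p$. Compact sets of zero capacity have Hausdorff dimension zero. Consequently, for polynomials $p_n$ of degree at most $n$ and numbers $g_n>0$,
\begin{equation}\label{BW}
\begin{gathered}
\text{the set }\ \{y\in\mathbb R:\ \sup_n|p_n(y)|^{1/n}/g_n<\infty\}\\
\text{either contains $0$ or has Hausdorff dimension zero.}
\end{gathered}
\end{equation}
Indeed, it is a countable union of compact sets on which the bound is uniform.

\begin{corollary}
Let $q\geq4$. Consider the invariant formal solution of
\[
\lambda U-(1+\Delta)^2U+\chi U^2-U^3=0,
\]
expanded in powers of its amplitude $U^{(1)}$. The series of $\lambda$ diverges for $\chi=0$, and for all real $\chi$ outside a set of Hausdorff dimension zero.
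\end{corollary}

\begin{proof}
Write $U=A(u_0+w)$, where $w$ has no coefficient on $S$. The equation on $S$ gives $\lambda$ explicitly, and the equation outside $S$ determines $w$ recursively. Since $\chi$ enters only through $\chi A$, the coefficient of $A^n$ in $\lambda$ is a polynomial in $\chi$ of degree at most $n$. Suppose that $\lambda(A)$ converges for $\chi=0$. By inversion, $A$ is then a convergent series in $\ep=\sqrt{\lambda/\lambda_2}$, contrary to Theorem \ref{T1}. Now apply \eqref{BW} with $g_n=1$.
\end{proof}

The case $\chi=0$ is the series used in \cite{BIS1}.

\section{Analysis of the differential along a branch}

In this section $S=S_q$ with $q\geq4$, $\beta$ is real, and all functions are invariant. Let $\Pi_M$ be the Fourier projection on $\{N_k\leq M\}$, and put
\[
T=M^{1/2-4l}.
\]
Our aim is the following statement, in which the solutions may be complex valued.

\begin{proposition}\label{branch}
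Let $v\in C^2([0,t_0];\cA)$ be a family of solutions of \eqref{veq} which has $\sum t^nv_n$ as asymptotic expansion at $0$. Suppose that, for some $\theta\in(1-\frac1{8l},1)$ and all large $M$,
\begin{equation}\label{tail}
\|(1-\Pi_M)v(t)\|\leq e^{-M^\theta}\qquad(0\leq t\leq T).
\end{equation}
Then $\|v_n\|\leq(Cn^{r})^n$ for some $r<4l$ and all $n\geq1$.
\end{proposition}

\subsection{Structure of the truncated operator}

Let $X$ be the Euclidean space, with norm $\|\cdot\|_0$, of real invariant functions with spectrum in $\{N_k\leq M\}\setminus S$. Its dimension is $O(M^q)$, and $M^{-4l}\leq L\leq M^4$ on it. For invariant $w$, the function $\phi(t,w)$ is a multiple of $u_0$. So the differential of $\cN$ in $w$ is
\[
B(t,w)y=f_v\,y-\frac{\langle f_vu_0,y\rangle}{\langle f_vu_0,u_0\rangle}\,f_vu_0,
\qquad f_v=\partial_vf(t,\phi(t,w)+w).
\]
This operator is bounded on $\cH_0$ and is a Lipschitz function of $(t,w)\in\mathbb C\times\cA$. It is symmetric when $(t,w)$ is real. At $(0,0)$ we have $f_v=a$. On $X$ we put
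\[
K_0=TL^{-1/2}\Pi_MB(0,0)L^{-1/2},\qquad\text{so that}\quad\|K_0\|_0\leq CM^{1/2}.
\]

\begin{lemma}\label{eigen}
For large $M$, all eigenvalues of $K_0$ are at least $-1/4$, and at most $CM^l$ of them exceed $1/4$.
\end{lemma}

\begin{proof}
Write $y=y'+y''$, where $y'$ is the part of $y$ carried by the $M$-resonant vectors. On the subspace $y'=0$, of codimension at most $CM^l$, the quadratic form of $K_0$ is bounded by $CTM^{2l}$. This tends to $0$, which gives the second assertion.

The spectrum of $au_0$ lies in $\{N_k\leq3\}$. Hence $\langle B(0,0)y',y'\rangle=\langle ay',y'\rangle$, which is nonnegative by Lemma \ref{blocks}. Moreover
\[
\langle Ly,y\rangle\geq M^{-4l}\|y'\|_0^2+c_0^2M^{-2l}\|y''\|_0^2 .
\]
Therefore
\[
\langle B(0,0)y,y\rangle\geq-C\big(\|y'\|_0\|y''\|_0+\|y''\|_0^2\big)\geq-CM^{3l}\langle Ly,y\rangle ,
\]
and $K_0\geq-CM^{1/2-l}$.
\end{proof}

Let $\kappa_1\geq\kappa_2\geq\cdots$ be the eigenvalues of $K_0$. By the lemma, there are $g=cM^{-l}$ and $\rho\in[1,2]$ such that all the numbers $1/\kappa_j$ are at distance at least $3g$ from the circle $|z|=\rho$. Those inside the circle are positive. They have indices $j\leq m$, where $m\leq CM^l$. Put
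\[
D=\{|z|\leq\rho\},\qquad I=[0,\rho-g].
\]
A function on $D$ is called \emph{real holomorphic} if it is continuous, holomorphic in the interior, and real for real $z$.

\begin{lemma}\label{division}
Let $K(z)$ be a real holomorphic family of operators on the complexification of $X$, symmetric for real $z$, with $\|K(z)-K_0\|_0\leq\varepsilon=CM^{1-4l}$. For large $M$ there is a set $Z\subset[g,\rho-2g]$ of at most $m$ points with the following properties.

(i) For $z\in I\setminus Z$ we have $\|(1-zK(z))^{-1}\|_0\leq g^{-1}+4/\dist(z,Z)$.

(ii) Let $F$ be a real holomorphic vector function. Suppose that, for each $z\in Z$, the vector $F(z)$ is within distance $\vartheta$ of the range of $1-zK(z)$. Then there is a real holomorphic $h$ with
\[
\sup_D\|h\|_0\leq CM^{2l}\sup_D\|F\|_0,\qquad
\sup_D\|F-(1-zK)h\|_0\leq CM^l\vartheta .
\]
\end{lemma}

\begin{proof}
Note that $M^l\varepsilon/g\to0$. By Cauchy's inequality, $K$ and its ordered eigenvalues $\kappa_j(z)$ have Lipschitz constant $\varepsilon/g$ on $I$. For $j>m$ we have $1-z\kappa_j(z)\geq g$ on $I$. For $j\leq m$, the function $1-z\kappa_j(z)$ decreases at a rate at least $1/4$. It is positive at $g$ and negative at $\rho-2g$. Let $z_j$ be its zero and $Z=\{z_1,\dots,z_m\}$. This proves (i).

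Let $X'$ be the span of the first $m$ eigenvectors of $K_0$. We first solve
\begin{equation}\label{div}
F(z)=(1-zK(z))h(z)+y,\qquad y\in X'\text{ constant}.
\end{equation}
If $K=K_0$, we work in an orthonormal eigenbasis. We take $y_j=F_j(1/\kappa_j)$ for $j\leq m$, $y_j=0$ for $j>m$, and $h_j=(F_j-y_j)/(1-z\kappa_j)$. On the circle $|1-z\kappa_j|\geq cg$, so the map $F\mapsto h$ has norm at most $CM^{2l}$. Since $\varepsilon M^{2l}\to0$, a Neumann series solves \eqref{div} for the given $K$, with a bound of the same form.

It remains to bound $y$. Choose unit vectors $\psi_j$ with $K(z_j)\psi_j=\psi_j/z_j$, orthogonal when the $z_j$ coincide. If $z_i\neq z_j$, then
\[
(z_i^{-1}-z_j^{-1})\langle\psi_i,\psi_j\rangle=\langle(K(z_i)-K(z_j))\psi_i,\psi_j\rangle ,
\]
so $|\langle\psi_i,\psi_j\rangle|\leq4\varepsilon/g$. Also $\|(z_j^{-1}-K_0)\psi_j\|_0\leq\varepsilon$, so $\psi_j$ is within $C\varepsilon/g$ of $X'$. The Gram matrix of the projections of the $\psi_j$ on $X'$ thus differs from the identity by $O(m\varepsilon/g)=o(1)$ in norm. As $\dim X'=m$, it follows that $\|y\|_0^2\leq2\sum_j|\langle y,\psi_j\rangle|^2$. Finally, $\psi_j$ is orthogonal to the range of $1-z_jK(z_j)$. Hence \eqref{div} gives $|\langle y,\psi_j\rangle|=|\langle F(z_j),\psi_j\rangle|\leq\vartheta$.
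\end{proof}

\subsection{Removal of the resonances}

\begin{proof}[Proof of Proposition \ref{branch}]
We write $x\lesssim y$ if $x\leq M^{C}y$ for large $M$, with an exponent $C$ depending only on $q$. In this sense the norms $\|\cdot\|$ and $\|\cdot\|_0$ are equivalent on $X$. Put
\[
\cF(z,W)=LW-Tz\,\Pi_M\cN(Tz,W),\qquad w_M(z)=\Pi_Mw(Tz).
\]
We need \eqref{tail} for $t\leq2T$. We obtain it by applying the hypothesis with $\lfloor M/2\rfloor$ in place of $M$ and decreasing $\theta$ slightly. Then $\|\cF(z,w_M)\|\leq e^{-M^\theta}$ on $I$.

Call a real holomorphic function $W$, with values in the complexification of $X$, a \emph{$d$-approximation} if
\[
\sup_D\|\cF(z,W)\|\leq d,\qquad \sup_I\|w_M-W\|\leq d .
\]
Fix a large integer $J$. For large $M$, the polynomial $W_0=\sum_{j=1}^J(Tz)^jw_j$ is an $M^{-J}$-approximation.

Let $W$ be a $d$-approximation with $\sup_D\|W-W_0\|\leq T$ and $e^{-M^\theta/2}\leq d\leq M^{-J}$. We construct a $d^{5/4}$-approximation. Put $F=\cF(z,W)$ and
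\[
\cL(z)=\partial_W\cF(z,W)=L^{1/2}(1-zK(z))L^{1/2}.
\]
Since $\|W\|\leq CT$, we have $\|K-K_0\|_0\leq CT^2M^{4l}=CM^{1-4l}$. On $I$, Taylor's formula gives
\begin{equation}\label{taylor}
\|F+\cL(w_M-W)\|\lesssim d^2 .
\end{equation}
So $F$ is close to the range of $\cL$ at every point of $I$. Lemma \ref{division}(ii) provides a real holomorphic $h$ with
\[
\sup_D\|h\|\lesssim d,\qquad \sup_D\|F+\cL h\|\lesssim d^2 .
\]
Then $W'=W+h$ satisfies $\sup_D\|\cF(z,W')\|\lesssim d^2$.

Let $y=w_M-W'$. By \eqref{taylor}, $\|\cL y\|\lesssim d^2$ on $I$. By Lemma \ref{division}(i), $\|y(z)\|\lesssim d^{4/3}$ when $\dist(z,Z)\geq d^{2/3}$. The other points form intervals of length $\lesssim d^{2/3}$, with both endpoints in $I$. The $C^2$ hypothesis and Cauchy's inequality give $\|\partial_z^2y\|\lesssim1$ on $I$. Linear interpolation therefore gives $\|y\|\lesssim d^{4/3}$ on these intervals too. If $J$ is large enough in terms of $q$, then $W'$ is a $d^{5/4}$-approximation.

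For such $J$ the sum of the successive corrections is at most $T$, so we can iterate. After finitely many steps we obtain $W$ with
\[
\sup_D\|W\|\leq CT,\qquad\sup_D\|\cF(z,W)\|\leq e^{-M^\theta/2}.
\]

We return to the variable $t=Tz$. On the smaller disc $|t|\leq cM^{-4l}$, the map $w\mapsto tG\Pi_M\cN(t,w)$ is a contraction of ratio $1/2$ on a fixed small ball. Its fixed point $W_*(t)$ is holomorphic, and $\|W-W_*\|\leq2M^{4l}e^{-M^\theta/2}$. For $2n+1\leq M$, the $n$-th Taylor coefficient of $\phi(t,W_*)+W_*$ is $v_n$. Cauchy's inequality on the two discs gives
\[
\|v_n\|\leq CT^{-n}+(CM^{4l})^{n+1}e^{-M^\theta/2}.
\]
Take $M=\lceil(n\log^2n)^{1/\theta}\rceil$. The second term tends to $0$. So the conclusion holds for every $r>(4l-\frac12)/\theta$, and $(4l-\frac12)/\theta<4l$.
\end{proof}

\subsection{Absence of Borel sums and of smooth branches}

\begin{proof}[Proof of Theorem \ref{T3}]
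The function $\widehat U$ is entire by \eqref{upper}. Suppose that it grows at most exponentially in an open sector. By the Borel--Laplace theorem \cite{Ba}, its Laplace transform is holomorphic on a sector of opening larger than $\pi$ in the variable $\ep^{1/2l}$, and has \eqref{series} as its Gevrey-$1$ expansion there.

In the variable $t=-\ep^2$ we obtain an invariant $\cA$-valued function $v$. It is holomorphic on a sector $0<|t|\leq t_1$, $|\arg t-\psi|\leq\alpha\pi/2$, of the Riemann surface of the logarithm, with $\alpha>4l$, and
\begin{equation}\label{gevrey}
\Big\|v(t)-\sum_{j<n}t^jv_j\Big\|\leq C^{n+1}(n!)^{4l}|t|^n\qquad(n\geq0).
\end{equation}
The function $v-(1+L)^{-1}(v+tf(t,v))$ satisfies estimates of the same type with the zero series. Since $\alpha>4l$, it vanishes by Watson's lemma \cite{Ba}. Thus $v$ solves \eqref{veq}. The interior of the sector contains a ray on which $t>0$. By \eqref{gevrey} and Cauchy's inequality, $v$ is $C^2$ up to $0$ on this ray.

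We check \eqref{tail}. The function $y=(1-\Pi_M)v$ is bounded by a constant $C$. By \eqref{gevrey} with $n=\lfloor M/2\rfloor$, it is bounded by $Ce^{-M}$ for $|t|\leq t_2=cM^{-4l}$. The maximum principle on the part $t_2\leq|t|\leq t_1$ of the sector gives
\[
\log\frac{\|y(t)\|}{C}\leq-M\left[\Big(\frac{t_2}{|t|}\Big)^{1/\alpha}\cos\frac{\arg t-\psi}{\alpha}-\Big(\frac{t_2}{t_1}\Big)^{1/\alpha}\right].
\]
On our ray, and for $t\leq T$, we deduce $\|y(t)\|\leq C\exp(-cM^{1-1/(2\alpha)})$. Since $1-\frac1{2\alpha}>1-\frac1{8l}$, Proposition \ref{branch} applies. Its conclusion contradicts Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $E$ be the set of $\beta$ such that $|v_n^{(1)}|\leq(Cn^r)^n$ for some $C$, some rational $r<4l$ and all $n\geq1$. By Theorem \ref{T1}, $0\notin E$. By \eqref{BW}, $E$ has Hausdorff dimension zero.

Suppose that a curve as in the statement exists. Then $U/\ep$ is smooth, and the component of \eqref{SH+} on $S$ shows that $\lambda/\ep^2$ is smooth, with value $-\lambda_2$ at $0$. After a smooth change of parameter, tangent to the identity, we have $\lambda=-\lambda_2\ep^2$. Then $v=U/\ep$ solves \eqref{veq} with $t=\ep^2$. By \eqref{weq}, its Taylor series is $\sum\ep^{2n}v_n$. In particular $v$ is a $C^2$ function of $t\geq0$. It is bounded in $\cA_\sigma$ near $t=0$, so \eqref{tail} holds for every $\theta<1$. Proposition \ref{branch} gives $\beta\in E$.
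\end{proof}

\section{Non-existence of the solution}

We now prove Theorem \ref{T5}. Here $S=S_6$, $l=1$, $\lambda_2=33$ and $\beta=0$. We denote by $x^*$ the conjugate of $x\in\mathbb Z[\sqrt3]$. For large $n$ put
\begin{gather*}
\eta=(2-\sqrt3)^n,\qquad R=\eta^{-1}=\eta^*,\qquad M=\lceil R\log^2R\rceil,\qquad p=\log^9R,\\
t_n=\eta^4/6,\qquad I_n=\{t\in\mathbb R:\ |t/t_n-1|\leq\eta\}.
\end{gather*}
The resonant wave vector is $k_*=1+i\eta$, for which $\delta(k_*)=\eta^2$. Its orbit is $O=\{ek_*:e\in S\}$.

We have $\eta=x-y\sqrt3$ with integers $x=(R+\eta)/2$ and $y=(R-\eta)/(2\sqrt3)$. Moreover $i\in S$, the number $\sqrt3$ is a sum of two elements of $S$, and $0$ is a sum of three. Hence $k_*$ is a sum of an odd number, at most $1.08R$, of elements of $S$. Conversely, $N_{k_*}^2\geq\delta(k_*)^*=R^2$.

Since $\eta$ is a unit, every $k\in\Gamma$ satisfies
\begin{equation}\label{dk}
\delta(k)=\eta^2d,\qquad d=d(k)\in\mathbb Z[\sqrt3],\qquad |d^*|\leq\max(1,N_k^2)/R^2 .
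\end{equation}

\subsection{Splitting of the space and reduction to one equation}

Let $\lambda=-33t$ with $t\in I_n$. Write an invariant solution as $U=A(u_0+w)$, where $w$ has no coefficient on $S$. The component of \eqref{SH+} on $S$ gives $A^2=\tau$, and the other components give
\begin{equation}\label{eq6}
(L+33t)w=\tau\,(u_0+w)^3\ \text{ outside }S,\qquad
\tau=\frac{33t}{[(u_0+w)^3]^{(1)}} .
\end{equation}
We have $\tau/t=1+O(\|w\|)$. The function $u_0^3$ has no singular mode. So, on singular vectors, \eqref{eq6} reads $\cE(t,w)=0$, where
\[
\cE=(a-L/t)w+Q(w),\qquad
Q(w)=3\Big(\frac\tau t-1\Big)u_0^2w+\frac\tau t(3u_0w^2+w^3).
\]
The map $Q$ is analytic and vanishes to second order at $0$.

We truncate to $N_k\leq M$ and write
\[
w=\alpha\sum_{k\in O}e^{ik\cdot x}+y_s+y_r .
\]
Here $y_s$ is carried by the singular vectors outside $O$, and $y_r$ by the regular vectors. Let $\Pi_s,\Pi_r$ be the corresponding projections. We introduce a complex parameter $\zeta$, which counts regular nodes, and consider the system
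\begin{equation}\label{system}
\Pi_s\cE(t,w)=0,\qquad y_r=\zeta\tau\,(L+33t)^{-1}\Pi_r(u_0+w)^3 .
\end{equation}
For $\zeta=1$ this is the truncation of \eqref{eq6}, without its component on $O$.

\begin{lemma}\label{reduction}
Let $t\in I_n$, $|\alpha|\leq p^{-4}$ and $|\zeta|\leq(p^5t_n)^{-1}$. For large $n$, the system \eqref{system} has a unique invariant solution in the ball $\|y_s\|+p^2\|y_r\|\leq p^{-2}$. It is continuous in all parameters, holomorphic in $(\alpha,\zeta)$, and real when these are real.
\end{lemma}

\begin{proof}
We first show that $\cL_s=\Pi_s(L/t-a)\Pi_s$ has an inverse of norm at most $p$ in $\cA$. Take $t=t_n$, so that $L/t$ is the multiplier $6d^2$. By Lemma \ref{blocks}, on the $M$-resonant vectors outside $O$ the operator has blocks of size one, with eigenvalue $6d^2-3$, and blocks of size two, with eigenvalues $6d^2$ and $6d^2-6$.

None of these eigenvalues vanishes. Indeed $\sqrt2\notin\mathbb Q(\sqrt3)$. Moreover, a pair has $d>0$, and a pair with $d=1$ has the form $\pm e+i\eta e$, so that one of its members lies in $O$ and has been removed. By \eqref{dk}, the eigenvalues are elements of $\mathbb Z[\sqrt3]$ with conjugates $O(\log^8R)$. Their moduli are therefore at least $c\log^{-8}R$. This remains true for $t\in I_n$. On the vectors which are not $M$-resonant we have $L/t\geq cR^4M^{-2}\geq R$. A Schur complement now gives $\|\cL_s^{-1}\|\leq C\log^8R\leq p$.

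The first equation of \eqref{system} can thus be written
\[
y_s=\cL_s^{-1}\Pi_s\big[a(w-y_s)+Q(w)\big].
\]
Together with the second one, it is a fixed point problem. For the norm $\|y_s\|+p^2\|y_r\|$, the map sends the ball of radius $p^{-2}$ into the ball of radius $Cp^{-3}$, and its Lipschitz constant is at most $C/p$.
\end{proof}

The remaining equation is $\Phi(t,\alpha,1)=0$, where
\[
\Phi(t,\alpha,\zeta)=\cE(t,w)^{(k_*)}
\]
is evaluated on the solution of Lemma \ref{reduction}. We have $|\Phi|\leq1$. So, for $|\alpha|\leq p^{-4}/2$,
\begin{equation}\label{Phi}
\Phi(t,\alpha,1)=\Phi_0(t)+\Phi_1(t)\alpha+\Phi_2(t)\alpha^2+O(p^{12}|\alpha|^3).
\end{equation}

\subsection{Computation of the coefficients}

\begin{lemma}\label{Phi12}
The function $\Phi_1$ vanishes at an interior point $t_*$ of $I_n$, and $\Phi_2\geq c\eta^2$ on $I_n$.
\end{lemma}

\begin{proof}
By Schwarz's lemma in $\zeta$ and Cauchy's inequality in $\alpha$, replacing $\zeta=1$ by $\zeta=0$ changes these two coefficients by $O(p^{13}\eta^4)=o(\eta^2)$. So we take $\zeta=0$. Then $y_r=0$ and $w=\alpha\psi+\alpha^2\psi_2+\cdots$, where $\psi$ has coefficients $1$ on $O$, $\psi_2$ has none on $O$, and $\Pi_s(a-L/t)\psi=0$.

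The function $\psi$ is carried by the cluster $S+i\eta$ and its rotations. This cluster meets $O$ only at $k_*$. Put $x=\eta^4/t$. At $\pm1+i\eta$ the multiplier $L/t$ equals $x$, and at the ten other points it lies between $c\eta^{-2}$ and $C\eta^{-2}$. By \eqref{acoef},
\[
\psi^{(-1+i\eta)}=\frac3{x-3}+O(\eta^2),\qquad
c\eta^2\leq\psi^{(e+i\eta)}\leq C\eta^2\quad(e\neq\pm1).
\]
In particular $\psi\succeq0$. The coefficient of $\alpha$ in $\Phi$ is
\[
3-x+\frac9{x-3}+O(\eta^2)=\frac{x(6-x)}{x-3}+O(\eta^2).
\]
At the two ends of $I_n$ it has opposite signs and modulus at least $\eta$. This gives $t_*$.

Since $(u_0^2\psi)^{(1)}=0$, we have $\tau/t=1+O(\alpha^2)$. The coefficient of $\alpha^2$ in $\cE$ is therefore $(a-L/t)\psi_2+3u_0\psi^2$. Now $\langle\psi,\cE\rangle=12\Phi$, and
\[
\langle\psi,(a-L/t)\psi_2\rangle=\langle(a-L/t)\psi,\psi_2\rangle=0 .
\]
So the coefficient of $\alpha^2$ in $\Phi$ is $\frac14(u_0\psi^3)^{(0)}$, which is a sum of nonnegative terms. With $\jmath=e^{2\pi i/3}\in S$, the relation
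\[
(-\jmath)+k_*+\jmath k_*+\jmath^2(-\jmath+i\eta)=0
\]
provides a term which is at least $c\eta^2$.
\end{proof}

The constant term is smaller than every power of $\eta$, but its sign can be found.

\begin{lemma}\label{Phi0}
We have $\Phi_0(t)>t_n^{R}$ for $t\in I_n$.
\end{lemma}

\begin{proof}
Take $\alpha=0$. Let $\Omega=\{N_k\leq1.9R\}\setminus(S\cup O)$.

\emph{Decay outside $\Omega$.} Consider the property that each $w^{(k)}$ vanishes to order at least $b(k)$ at $\zeta=0$. The iteration of Lemma \ref{reduction} preserves it, by \eqref{subadd} and because $\cL_s^{-1}$ acts within clusters. So the solution has this property. From now on $\zeta=1$. By Lemma \ref{trees} and Schwarz's lemma, the part of $w$ outside $\Omega$ has norm at most
\[
\vartheta=(p^5t_n)^{0.63R}.
\]

\emph{No earlier resonance in $\Omega$.} For $k\in\Omega$, \eqref{dk} gives $|d^*|\leq3.61$. If $d=m+m'\sqrt3$ and $|d|<1.2$, then $2\sqrt3|m'|<4.81$, so $|m'|\leq1$. Since $2+\sqrt3>3.61$, the only possibilities are $d=\pm1$ and $d=\pm(\sqrt3-1)$. Thus $|d|\geq\sqrt3-1$ on $\Omega$, and $t_nG=1/(6d^2)$ is bounded there. For a pair of Lemma \ref{blocks} contained in $\Omega$, we have $d>0$, $d^*>0$ and $d\neq1$, hence $d\geq1.2$.

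Let $\cK$ be the compression of $y\mapsto1.01\,t_nG(ay)$ to $\Omega$. Its matrix is nonnegative. Its further compression to the $M$-resonant vectors has norm at most
\[
1.01\max\Big(\frac1{2(\sqrt3-1)^2},\frac1{1.44}\Big)<0.95 .
\]
On the other vectors $t_nG\leq C/R$. Hence $\cK=\cK_0+O(1/R)$, where $\|\cK_0^j\|\leq C(0.95)^j$. For large $n$ it follows that $\sum_j\|\cK^j\|\leq C$.

\emph{A maximum principle.} On $\Omega$, equation \eqref{eq6} reads
\begin{equation}\label{positive}
w=G\big[\tau u_0^3+a'w+\tau(3u_0w^2+w^3)\big],\qquad a'=3\tau u_0^2-33t .
\end{equation}
Since $\tau/t_n\to1$, we have $0.99\,t_na\preceq a'\preceq1.01\,t_na$. Let $w^-\succeq0$ be the function whose coefficients are the negative parts of those of $w$. Then $3u_0w^2+w^3\succeq-h$, where $h\succeq0$ and $\|h\|\leq C\|w\|\|w^-\|$. Therefore
\[
w^-\preceq1.01\,t_nG(aw^-+h)\qquad\text{on }\Omega .
\]
The two previous steps give $\|w^-\|\leq C\vartheta+C\|w\|\|w^-\|$. As $\|w\|\leq p^{-2}$, we conclude that $\|w^-\|\leq C\vartheta$.

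\emph{A lower bound along a path.} Take the path of Lemma \ref{path} leading to $k_*$, and stop it at its first point $k^m$ in $O$. Then $2\leq m\leq0.54R$, and $k^1,\dots,k^{m-1}$ lie in $\Omega$. By \eqref{positive} and the bound on $w^-$,
\[
w^{(k^1)}\geq ct_n-C\vartheta,\qquad
w^{(k^{j+1})}\geq ct_nw^{(k^j)}-C\vartheta\quad(1\leq j\leq m-2).
\]
By invariance, and since $w$ has no coefficient on $O$,
\[
\Phi_0=\frac\tau t\big[(u_0+w)^3\big]^{(k^m)}\geq w^{(k^{m-1})}-C\vartheta\geq(ct_n)^{0.54R}-C\vartheta .
\]
Since $0.54<0.63$ and $p$ is only a power of $\log R$, the last expression exceeds $t_n^R$ for large $n$.
\end{proof}

\subsection{The gaps}

\begin{proof}[Proof of Theorem \ref{T5}]
By \eqref{Phi} and Lemmas \ref{Phi12} and \ref{Phi0}, the inequality
\begin{equation}\label{gap}
\Phi(t,\alpha,1)>t_n^R\qquad\text{for all }\alpha\in[-\eta^3,\eta^3]
\end{equation}
holds at $t=t_*$. By continuity it holds on an open interval around $t_*$, contained in $I_n$. Let $J_n$ be the image of this interval under $t\mapsto\sqrt t$. It does not depend on $\sigma$.

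Let $\ep\in J_n$ and $t=\ep^2$. Suppose that $U=A(u_0+w)$ is a real invariant solution with $\|U-\ep u_0\|_{\cA_\sigma}\leq\ep^2$. Then $\|w\|_{\cA_\sigma}\leq2\ep\leq\eta^2$. For $n\geq n(\sigma)$, the real number $\alpha=w^{(k_*)}$ satisfies $|\alpha|\leq e^{-\sigma R}\leq\eta^3$.

The truncation $\Pi_Mw$ satisfies \eqref{system} with $\zeta=1$, as well as $\cE^{(k_*)}=0$, up to errors $O(e^{-\sigma M})$. Its components $y_s,y_r$ lie in the ball of Lemma \ref{reduction}. By the contraction property, they are within $Cp^2e^{-\sigma M}$ of the solution given by that lemma. Hence
\[
|\Phi(t,\alpha,1)|\leq Cp^2e^{-\sigma R\log^2R}.
\]
Since $t_n^R\geq e^{-5R\log R}$, this contradicts \eqref{gap} for large $n$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{trees}}\label{appA}

Let $\nu$ be the number of vectors $y$ with $N_y\leq72$, and put $Y=72(1+2\nu)$. For $\delta_0$ small, the following two properties hold.

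(a) Singular vectors have $N_k>Y$.

(b) Let $0<N_y\leq72$. There do not exist three distinct vectors $k^1,k^2,k^3$, with $N_{k^i-k^j}\leq Y$, such that all the $k^j$ and $k^j+y$ are singular.

Property (a) excludes finitely many vectors. In (b) there are finitely many choices for $y$ and for the differences $k^i-k^j$. If it failed for arbitrarily small $\delta_0$, a limit would give three distinct points on two distinct circles.

Among the trees with root momentum $k$ and $b(k)$ regular nodes, take one with the fewest nodes. No node has the same momentum as one of its descendants, since otherwise we could replace the larger subtree by the smaller one. Call the number of leaves descending from a node its \emph{size}, and let $P\geq N_k$ be the size of the root. There are $(P-1)/2$ nodes. If none is singular, then $b(k)=(P-1)/2\geq P/3$. So we may assume, by (a), that $P>Y$.

A \emph{chain} is a sequence of singular nodes, each descending from the next. Consider a chain along which the size increases by at most $Y$. At most $Y/72$ of its steps increase the size by more than $72$. Each other step changes the momentum by a vector $y$ with $0<N_y\leq72$. By (b), each such $y$ occurs at most twice. So the chain has at most $1+Y/72+2\nu=Y/36$ nodes. Consequently, a chain along which the size increases by $P'$ has at most $(Y+P')/36$ nodes.

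The singular nodes form a forest for the relation of descent. Its terminal nodes have disjoint sets of leaves, so by (a) there are at most $P/Y$ of them. There are fewer branching nodes than terminal ones. Start a chain at each terminal or branching node, and continue it towards the root, stopping before the next branching node. This partitions the singular nodes into at most $2P/Y$ chains. The sets of leaves gained along different chains are disjoint. The number of singular nodes is therefore at most $(2P+P)/36=P/12$, and
\[
b(k)\geq\frac{P-1}2-\frac P{12}\geq\frac P3\geq\frac{N_k}3 .
\]
\qed

\section{Proof of Lemma \ref{subst}}\label{appB}

The bound $\mu_{n-1}\leq Cn^{-\kappa'}\mu_n$ follows from $\gamma_n\geq\gamma_1n^{\kappa'}$. The sequence $\gamma_n/n$ increases, so for $1\leq j\leq n/2$ we have
\[
\frac{\mu_j\mu_{n-j}}{\mu_{n-1}}
\leq R_j\rho\gamma_1\prod_{i=2}^j\frac{i}{n-j+i-1}
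\leq R_j\rho\gamma_1\,j\,2^{1-j}\leq Cj\Big(\frac34\Big)^j .
\]
Summing over $j$ proves (i).

Let $\mathsf M=\sum_{n\geq1}\mu_nt^n$, and let $\ll$ denote majorization of the norms of the coefficients. By (i), $\mathsf M^2\ll Ct\,\mathsf M$, and hence $\mathsf M^{i+1}\ll(Ct)^i\mathsf M$. The norm of $\cA$ is additive on functions $\succeq0$. So, for $j\leq n$,
\[
F_j(\bA(t))-F_j(\one)\ll\|F_j(\one)\|\big((1+C\mathsf M)^{5n}-1\big)
\ll\|F_j(\one)\|\sum_{i\geq1}\frac{(5Cn)^i}{i!}\mathsf M^i .
\]
Only the indices $j<n$ contribute to the difference in (ii). After division by $\max_{j<n}\|F_j(\one)\|/\mu_j$, the norm of this difference is at most
\[
\sum_{i\geq1}\frac{(5Cn)^i}{i!}[t^n]\mathsf M^{i+1}
\leq\sum_{i=1}^{n-1}\frac{(C'n)^i}{i!}\mu_{n-i}.
\]
Since $n!/(n-i)!\geq(n/e)^i$, we have $\mu_{n-i}\leq(Cn^{-\kappa'})^i\mu_n$. The sum is thus at most $\mu_n(\exp(C''n^{1-\kappa'})-1)$, which is $o(\mu_n)$ because $\kappa'>1$.
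\qed

\end{document}
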